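# Group field theory condensate cosmology with many spins: the standard expansion history and sharp bounds on inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free group field theory condensates are known to give a bounce and the Friedmann dynamics of a massless scalar field. Other fluids and long periods of acceleration have so far required interactions. We show that superposing spin modes produces both. With one fixed Laplacian kinetic term, the free theory reproduces the Friedmann equation for arbitrary non-negative amounts of radiation, dust and cosmological constant, with a bounce and an explicit error bound. An inflationary era of any length can precede the radiation era. If the mode frequencies span a ratio $R$, the number of e-folds is at most $\frac13\log\frac74+\frac12\log R$ for all initial data, and this is optimal to within two e-folds. With $K$ modes the maximal number is of order $K$. For a positive cosmological constant, our cosmological solutions survive a weak simplicial interaction into the infinite future. All statements concern the isotropic mean-field equations.

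> *More is different.*
> P. W. Anderson

## I. Introduction

In the standard picture of cosmology, an early inflationary stage is followed by eras dominated by radiation, by matter and finally by dark energy. General relativity (GR) accommodates this sequence but traces it back to a singularity. A theory of quantum gravity should remove the singularity and keep the sequence.

Group field theory (GFT) condensate cosmology [1] approaches this problem by describing space as a coherent state of many quanta of geometry. The review of Pithis and Sakellariadou [2] highlights two results. First, the free theory gives a bounce and the Friedmann equation of a massless scalar field [3]. Second, the bounce is followed by accelerated expansion [4], which interactions can prolong [5]. The joint effect of different spins is left there as an open problem, expected to need numerical work.

Long acceleration has appeared to be out of reach of the free theory. One mode yields at most $\frac13\log\frac74\approx0.186$ e-folds [5], which a thermal cloud raises to $0.305$ [6]. For many modes, Oriti and Pang [7] derived a bound that depends on the initial data and diverges in limiting cases, and concluded that the acceleration is generically short.

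Subsequent work has therefore relied on interactions. These give phantom-like and dynamical dark energy [7–10] and emergent inflation [9]. Most recently, Calcinari, Greco, Oriti and Pellecchia [11] obtained dust and a cosmological constant together, from quartic and sextic couplings, in a regime where both remain subdominant to the scalar field. A radiation era has been missing. In the dictionary of Ref. [5] it would need an interaction of order $10/3$.

Here we treat the multi-mode problem analytically and obtain four results.

1. A single free model reproduces the Friedmann equation with radiation, dust and a cosmological constant, including the eras in which they dominate.
2. The same model has solutions running through a bounce, inflation and these three eras.
3. The maximal number of e-folds of a free condensate is $\frac12\log R+O(1)$, where $R$ is the ratio of the extreme mode frequencies. For $K$ modes it is bounded above and below by linear functions of $K$.
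4. For a positive cosmological constant, the first two results are stable under weak simplicial interactions, uniformly in time.

The fluid densities are encoded in the state, so they are integration constants and not predictions. Sections II and III recall the formalism, Section IV contains the derivations, and Section V discusses their scope.

## II. Group field theory

We consider a complex bosonic field $\varphi(g_1,\dots,g_4,\phi)$ on $\mathrm{SU}(2)^4\times\mathbb R$, invariant under the diagonal right action of the group. Its quanta are tetrahedra, and $\phi$ is a free massless scalar field used as a clock. The action is

$$S=\int(\mathrm dg)^4\,\mathrm d\phi\;\bar\varphi\,\mathcal K\,\varphi+\mathcal V[\varphi,\bar\varphi].\tag{1}$$

The kinetic operator $\mathcal K$ is of second order in $\phi$. In simplicial models, $\mathcal V$ is quintic and glues five tetrahedra into a 4-simplex. We refer to Refs. [2,3] for details, set $\hbar=c=1$, and denote $\phi$-derivatives by primes.

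## III. Group field theory condensate cosmology

### A. Effective condensate dynamics

An isotropic condensate is a field coherent state of equilateral tetrahedra, with one amplitude $\sigma_j(\phi)$ for each spin $j=\frac12,1,\frac32,\dots$ Its mean-field equation, volume and clock momentum are [2,3]

$$\sigma_j''-m_j^2\sigma_j+\lambda_j\bar\sigma_j^{\,4}=0,\qquad V=\sum_jV_j|\sigma_j|^2,\qquad \pi_\phi=\sum_jQ_j,\tag{2}$$

where $V_j\sim j^{3/2}\ell_{\rm Pl}^3$ and $Q_j=\mathrm{Im}(\bar\sigma_j\sigma_j')$. We assume $m_j^2>0$ for all occupied modes and call $\omega_j=2m_j$ their frequencies. Until Section IV D we set $\lambda_j=0$.

Up to a constant phase, the general solution is

$$\sigma_j=V_j^{-1/2}\Big(\sqrt{v_j^+}\,e^{m_j\phi}+\sqrt{v_j^-}\,e^{-i\theta_j}e^{-m_j\phi}\Big),\qquad v_j^\pm\ge0 .$$

It gives

$$V=\sum_j\Big(v_j^+e^{\omega_j\phi}+v_j^-e^{-\omega_j\phi}+2\sqrt{v_j^+v_j^-}\cos\theta_j\Big),\qquad Q_j=\frac{\omega_j}{V_j}\sqrt{v_j^+v_j^-}\,\sin\theta_j.\tag{3}$$

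We work on the open interval where the exponential series converges, and there it may be differentiated term by term. Notice that $V''>0$, so there is at most one bounce. We denote its volume by $V_b$ and always take $\pi_\phi>0$.

### B. Cosmological observables

Proper time is introduced through $\dot\phi=\pi_\phi/V$. With $h=V'/V$, the Hubble rate, the acceleration [4,5] and the effective equation of state [7] are

$$H=\frac{\pi_\phi V'}{3V^2},\qquad \mathfrak a=\frac{V''}{V}-\frac53h^2=h'-\frac23h^2,\qquad w=3-\frac{2VV''}{V'^2}.\tag{4}$$

An accelerated epoch is an interval $[\phi_1,\phi_2]$ on which $V'\ge0$ and $\mathfrak a\ge0$. Its number of e-folds is $N=\frac13\log[V(\phi_2)/V(\phi_1)]$. The stronger condition $VV''>2V'^2$ means that $1/V$ is strictly concave, or equivalently that $\dot H>0$.

### C. Choice of kinetic term

All our explicit solutions belong to the model

$$\mathcal K=\partial_\phi^2+\frac{k^2}{4}\Big(\sum_{I=1}^4\Delta_I-1\Big),\qquad k^2=\frac{4\pi G_{\rm N}}3.\tag{5}$$

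Each Laplacian has eigenvalue $-j(j+1)$, so the frequencies are equally spaced:

$$\omega_j=k\,d_j,\qquad d_j=2j+1.\tag{6}$$

Kinetic terms with a Laplacian and a mass term were studied in this setting by Gielen [12], who showed that one spin takes over if $m_j^2$ has a positive maximum. The model (5) is in the complementary class, where $m_j^2$ is unbounded.

## IV. Results

### A. Recovery of Friedmann dynamics with radiation, dust and a cosmological constant

Consider GR with the clock, of density $\rho_\phi=\pi_\phi^2/(2V^2)$, and with fluids of equations of state $w_n=1-n/3$ for $n=1,\dots,6$. The values $n=2,3,4,6$ describe radiation, dust, negative spatial curvature and a cosmological constant $\Lambda$. We take the densities to be non-negative and not all zero, and write $\rho(V)$ for the total density. With $a=V^{1/3}$, the Friedmann equation reads

$$\Big(\frac{a'}{a}\Big)^2=k^2P(a),\qquad P(a)=\frac{\rho}{\rho_\phi}=1+\sum_{n=1}^6\varepsilon_na^n,\qquad\varepsilon_n\ge0.\tag{7}$$

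Let $X(\phi)=a^3$ be its expanding solution and $H_X$ the corresponding Hubble rate, which is non-increasing. The infinite future in proper time lies at a finite clock value $\phi_\infty$. The remaining clock time $s=\phi_\infty-\phi$ is given by

$$ks=\int_a^\infty\frac{\mathrm du}{u\sqrt{P(u)}}.\tag{8}$$

A condensate with bounded frequencies has finite volume for all $\phi$, so it cannot follow this solution forever. An unbounded spectrum can.

**Result 1.** *For every $\pi_\phi>0$ and every such set of fluids, the free model (5) has a solution with a single bounce which, on its entire expanding branch, obeys*

$$H^2=\frac{8\pi G_{\rm N}}3\,\rho(V)\,(1-\vartheta),\qquad0\le\vartheta\le\frac{6V_b}{V}.\tag{9}$$

We first show that the classical solution is itself of the form (3). Choose the origin of $\phi$ such that

$$z\equiv e^{k\phi}=a\,\exp\int_0^a\big(P(u)^{-1/2}-1\big)\frac{\mathrm du}{u}.$$

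The right-hand side is analytic at $a=0$ with unit derivative. Hence $a=\sum_{l\ge1}a_lz^l$ near $z=0$, with $a_1=1$. Differentiating Eq. (7) gives $a''=k^2\big[a+\sum_n(1+\frac n2)\varepsilon_na^{n+1}\big]$, and therefore

$$(l^2-1)\,a_l=\sum_n\Big(1+\frac n2\Big)\varepsilon_n\,[z^l]\,a^{n+1},\tag{10}$$

where $[z^l]$ extracts the coefficient of $z^l$. The right-hand side is a polynomial in $a_1,\dots,a_{l-1}$ with non-negative coefficients. By induction, all $a_l\ge0$.

Pringsheim's theorem states that a power series with non-negative coefficients and finite radius of convergence $r$ is singular at $z=r$ [13]. The solution of Eq. (7) is analytic for $0<z<e^{k\phi_\infty}$, so the series converges on this whole range. Taking its cube, we find

$$X(\phi)=\sum_{d\ge3}c_d\,e^{dk\phi},\qquad c_d\ge0,\quad c_3=1,\qquad\phi<\phi_\infty.\tag{11}$$

By Eq. (6), this is exactly the volume of the free condensate with $v_j^+=c_{d_j}$ and $v_j^-=0$. For a single fluid the series is elementary:

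$$\begin{aligned}
\text{radiation:}\quad&X=\varepsilon_2^{-3/2}\sinh^{-3}(ks)=4\varepsilon_2^{-3/2}\sum_{n\ge1}n(n+1)\,e^{-(2n+1)ks},\\
\text{dust:}\quad&X=\varepsilon_3^{-1}\sinh^{-2}(3ks/2)=4\varepsilon_3^{-1}\sum_{n\ge1}n\,e^{-3nks},\\
\Lambda:\quad&X=\varepsilon_6^{-1/2}\,[\sinh(3ks)]^{-1}=2\varepsilon_6^{-1/2}\sum_{n\ge1}e^{-3(2n-1)ks}.
\end{aligned}$$

To supply the clock momentum, we give the mode $j=1$ a decaying part. We set $v_1^-=V_*^2/4$ and $\theta_1=\pi/2$, with $V_*=2V_1\pi_\phi/(3k)$. Equation (3) then yields $\sum_jQ_j=\pi_\phi$ and

$$V=X+Y,\qquad Y=\tfrac14V_*^2\,e^{-3k\phi}.\tag{12}$$

This function is convex and diverges at both ends of its domain, so it has a single bounce. Moreover, $V\ge e^{3k\phi}+Y\ge V_*$.

It remains to estimate $\vartheta$. Write $P_X=P(X^{1/3})$, $P_V=P(V^{1/3})$ and $\xi=Y/V$. From $V'=3k(X\sqrt{P_X}-Y)$ we obtain

$$1-\vartheta=\frac{(X\sqrt{P_X}-Y)^2}{V^2P_V},\qquad1\le P_X\le P_V\le\frac{P_X}{(1-\xi)^2},$$

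where the last inequality uses $\deg P\le6$. It follows that $0\le\vartheta\le1$. For $\xi\le\frac12$ it also follows that

$$1-\vartheta\ge(1-2\xi)^2(1-\xi)^2\ge1-6\xi .$$

Thus $\vartheta\le6\xi$ in all cases. Since $Y$ decreases, $Y\le V_b$ after the bounce, which proves Eq. (9).

If the fluids are switched off, the same formula gives $\vartheta=\rho_\phi/\rho_c$ with $\rho_c=3\pi G_{\rm N}/(2V_1^2)$. This is the single-spin equation of Ref. [3], which coincides with that of loop quantum cosmology. Notice also that not every cosmology can be obtained: $V''>0$ excludes any recollapse.

### B. Accelerated expansion with an exit into radiation

We now insert an inflationary era between the bounce and the radiation era.

**Result 2.** *Fix the fluid densities as functions of $V$, with radiation present. Fix also a rate $H_I>0$ and a number $N$. For all sufficiently small $\pi_\phi$, the free model (5) has a solution whose bounce is followed by at least $N$ e-folds with $\dot H>0$. Once $H_X\ll H_I$, this solution obeys the Friedmann equation for the given fluids with relative error $O(H_X/H_I)$.*

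Set $\zeta=e^{-2ks}$ and consider

$$V=X+I,\qquad I=A\Big(\frac{\beta^2}{\zeta}+\frac1{1-\zeta}\Big),\qquad A>0,\quad\beta>\tfrac12.\tag{13}$$

This is again of the form (3). The mode $j=\frac12$, which $X$ leaves empty, carries $A(\zeta+\beta^2/\zeta+1)$ with $\cos\theta_{1/2}=1/(2\beta)$. The remaining terms $A\zeta^n$, with $n\ge2$, are added to the growing parts of the modes with $d_j=2n$.

Only $j=\frac12$ contributes to the clock momentum, so $\pi_\phi=2kA\sqrt{\beta^2-1/4}\,/V_{1/2}$. Any prescribed $\pi_\phi$ and $H_I$ are obtained by choosing

$$A=\frac{2k\pi_\phi}{3H_I},\qquad\beta^2=\frac14+\Big(\frac{3H_IV_{1/2}}{4k^2}\Big)^2.\tag{14}$$

Let us first look at $I$ alone. It has its minimum $A(1+\beta)^2$ at $s=s_I\equiv\frac1{2k}\log(1+1/\beta)$. The function $I_0=A/(1-\zeta)$ satisfies

$$I_0I_0''-2I_0'^2=\frac{4k^2A^2\zeta}{(1-\zeta)^3}>0 .$$

For $0<s\le s_I$ we have $I\ge I_0$, $I''\ge I_0''$ and $0\le I'\le I_0'$. Hence $II''>2I'^2$ on this whole range. The Hubble rate $H[I]$ therefore rises monotonically from zero, and its limit as $s\to0$ is $H_I$. So $I$ is a free condensate that accelerates forever.

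At early times, $X$ is a small correction. At fixed radiation density, $\varepsilon_2\propto\pi_\phi^{-2}$, and Eq. (8) gives

$$X\le(\sqrt{\varepsilon_2}\,ks)^{-3}=O(\pi_\phi^3/s^3).$$

By convexity, $0\le X'(s)\le2X(s/2)/s=O(\pi_\phi^3/s^4)$, and $X''\ge0$. In contrast, $I/\pi_\phi$ is a fixed function of $s$.

Choose $s_0$ such that $I(s_0)>e^{3N}I(s_I)$. Choose $s_1>s_I$ such that $II''>2I'^2$ still holds on $[s_0,s_1]$. For small $\pi_\phi$, the estimates above imply $VV''>2V'^2$ on this interval. They also imply that the bounce of $V$ lies inside it and that $V(s_0)>e^{3N}V_b$. This proves the first assertion.

At late times, $I$ is a small correction. Since $1/I$ is concave and vanishes at $s=0$, we have, for $s\le s_I$,

$$I\le\frac{s_I\,I(s_I)}{s}=\frac{\gamma\,\pi_\phi}{3H_Is},\qquad\gamma=(1+\beta)^2\log(1+1/\beta).\tag{15}$$

Since $H_X$ is non-increasing,

$$\frac1X=\frac3{\pi_\phi}\int_\phi^{\phi_\infty}H_X\,\mathrm d\phi\le\frac{3H_Xs}{\pi_\phi}.\tag{16}$$

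For $s\ge s_I$, Eq. (16) and the bound on $X$ give $H_X>H_I$ when $\pi_\phi$ is small. The regime of interest thus lies in $s<s_I$, where

$$\frac IX\le\gamma\frac{H_X}{H_I},\qquad0\le\frac{I'}{X'}=\frac{H[I]}{H_X}\Big(\frac IX\Big)^2\le\gamma^2\frac{H_X}{H_I}.\tag{17}$$

As in Section IV A, the ratio of $H^2$ to $\frac{8\pi G_{\rm N}}3\rho(V)$ lies between $(1+I/X)^{-4}$ and $(1+I'/X')^2$. This proves the second assertion.

If $H_I$ is far above the Hubble rate at matter–radiation equality, inflation thus ends in a radiation era, and the dust and $\Lambda$ eras follow. Small $\pi_\phi$ need not mean few quanta. Rescaling all $\sigma_j$ multiplies $V$ and $\pi_\phi$ by a common factor and leaves $H$ unchanged.

### C. Bounds on the number of e-folds

The solutions above use infinitely many modes. We now determine what can be achieved with limited resources, for an arbitrary spectrum $m_j$.

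Let $N_{\max}(R)$ be the supremum of $N$ over all accelerated epochs of all free condensates whose frequencies lie in a band $[\omega_-,\omega_+]$ with $\omega_+/\omega_-=R$. Let $N^{(K)}_{\max}$ be the supremum over condensates with at most $K$ distinct frequencies.

**Result 3.** *For all $R\ge1$ and $K\ge1$,*

$$\frac12\log\frac R{32}\;\le\;N_{\max}(R)\;\le\;\frac13\log\frac74+\frac12\log R,\tag{18}$$

$$\frac13\log\frac74+\frac{K-1}3\log\frac52\;\le\;N^{(K)}_{\max}\;\le\;2K+1.\tag{19}$$

*Both lower bounds hold already within the model (5).*

For $R=1$, the upper bound in Eq. (18) is that of Ref. [5]. Unlike the bound of Ref. [7], it is independent of the initial data. Its two sides differ by less than two e-folds. Equation (19) shows that sixty e-folds need at least 30 modes, and that 197 modes suffice.

Since $\pi_\phi>0$, these condensates have a bounce with $V_b>0$. We place it at $\phi=0$ and write $U=V-V_b$ and $x=U/V$.

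**Upper bound in Eq. (18).** Let $r=\sqrt V$, which is the norm of the vector with components $\sqrt{V_j}\,\sigma_j$. The equation of motion and the Cauchy–Schwarz inequality give $r''\ge\omega_-^2r/4$. Multiplying by $r'\ge0$ and integrating from the bounce, we obtain

$$h^2\ge\omega_-^2\,x.\tag{20}$$

Suppose that an epoch $[\phi_1,\phi_2]$ violates the bound. At the time when $V=\frac74V(\phi_1)$ we have $x\ge\frac37$, hence $h\ge\sqrt{3/7}\,\omega_-$. After that time, $V$ grows by a factor larger than $R^{3/2}$. Also, $hV^{-2/3}$ does not decrease, because its derivative is $\mathfrak aV^{-2/3}$. At $\phi_2$ we therefore have

$$h>\sqrt{\tfrac37}\,\omega_+,\qquad1-\frac4{7R}\le x\le1,\qquad V''\ge\tfrac53hV'>\omega_+V'.\tag{21}$$

We now show that these conditions are incompatible. Acting on each exponential in Eq. (3), one checks that

$$(\partial_\phi+\omega_-)(\partial_\phi-\omega_+)V'\le0.\tag{22}$$

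Hence $e^{\omega_-\phi}(V''-\omega_+V')$ is non-increasing. It is positive at $\phi_2$, so it is positive on $[0,\phi_2]$. Integration then gives $V'\ge\omega_+U$ on this interval.

Set $\delta=\omega_+-\omega_-$ and

$$D=2UV''-V'^2-\delta\,UV'-\omega_+\omega_-U^2.$$

Equation (22) reads $V'''\le\delta V''+\omega_+\omega_-V'$. Therefore

$$D'\le\delta\,(UV''-V'^2)=\frac\delta2\Big[D-(V'-\omega_+U)(V'+\omega_-U)\Big]\le\frac\delta2D .$$

Since $D(0)=0$, we conclude that $D(\phi_2)\le0$. Dividing by $2UVh^2$ and using Eq. (21), we find

$$\frac53\le\frac1{2x}+\frac{\delta}{2h}+\frac{\omega_+\omega_-x}{2h^2}<\frac1{2x}+1-\frac1R+\frac{7x}{6R}.\tag{23}$$

The last expression is convex in $x$, so it suffices to evaluate it at the ends of the range in Eq. (21). At $x=1$ it equals $\frac32+\frac1{6R}\le\frac53$. At the other end, with $t=7x=7-4/R\ge3$, it equals

$$\frac53-\frac{(t-3)\big[(t-5)^2+3\big]}{24\,t}\le\frac53 .$$

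This contradicts Eq. (23) and proves the upper bound.

**Lower bound in Eq. (18).** Only $R\ge32$ needs to be considered. Let $J=\lfloor R\rfloor$ and expand

$$F_0(y)=(1-y)^{-3/2}=\sum_{l\ge0}b_ly^l,\qquad b_l=\prod_{i=1}^l\Big(1+\frac1{2i}\Big).$$

From $(1+\frac1{2i})^2\le\frac{2i+1}{2i-1}$ we get $b_J\le\sqrt{2J+1}\le\sqrt{3J}$. We truncate the series, enhance its last term, and define

$$F(y)=\sum_{l=0}^Jb_ly^l+\Gamma(y),\qquad\Gamma(y)=Jb_Jy^J,\qquad V(\phi)=F\big(\tfrac23\cosh2k\phi\big).\tag{24}$$

Then $V=f_0+\sum_{n=1}^Jf_n\cosh(2nk\phi)$ with all $f_n>0$. The constant term of $\cosh^l$ vanishes for odd $l$ and is at most $\frac12$ for even $l\ge2$. The terms $l=0,1$ together contribute $1$ to $f_0$ and $2$ to $V(0)$. Hence $2f_0<V(0)$, that is, $f_0<\sum_{n\ge1}f_n$.

It follows that $V$ has the form (3), with $d_j=2n$, $v_j^\pm=f_n/2$ and a common angle $\theta\in(0,\pi/2)$. Its frequency ratio is $J$, and $\pi_\phi>0$.

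Since $y(\phi)=\frac23\cosh2k\phi$ is convex and $F$ is increasing, $\mathfrak a>0$ wherever $FF_{yy}>\frac53F_y^2$. We verify this for $\frac23\le y\le1-10/J$.

In the series for $F_0$ and its first two derivatives, consecutive terms with $l\ge J$ have ratio at most

$$y\,\frac{J+3/2}{J-1}\le\frac{J-17/2}{J-1}.$$

Summing the geometric series bounds the discarded tail by $\frac2{15}\Gamma$, and likewise for its first two derivatives. Thus $g=F-F_0$ satisfies $\frac{13}{15}\Gamma^{(i)}\le g^{(i)}\le\Gamma^{(i)}$ for $i=0,1,2$.

The function $F_0$ obeys $F_0F_{0,yy}=\frac53F_{0,y}^2$. Dropping the positive terms $gF_{0,yy}$ and $gg_{yy}$, we obtain

$$FF_{yy}-\tfrac53F_y^2\ge\tfrac{13}{15}F_0\Gamma_{yy}-\frac{5F_0\Gamma_y}{1-y}-\tfrac53\Gamma_y^2\ge\frac{JF_0\Gamma_y}{y}\Big[\frac{13}{15}\Big(1-\frac1J\Big)-\frac5u-\frac5{\sqrt3}u^{3/2}e^{-u}\Big],$$

where $u=J(1-y)\ge10$. The bracket exceeds $0.83-0.5-0.005>0$.

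Finally, $F(1-10/J)\ge(J/10)^{3/2}$, while $F(\frac23)\le3^{3/2}+\sqrt3J^{3/2}(\frac23)^J<(3.1)^{3/2}$. Hence $N\ge\frac12\log(J/31)\ge\frac12\log(R/32)$.

**Upper bound in Eq. (19).** Label the frequencies $\omega_1<\dots<\omega_K$, combine modes of equal frequency, and put $\omega_0=0$. During an accelerated epoch $V^{-2/3}$ is concave, so

$$\tfrac23h\,(\phi-\phi_1)\ge\big[V/V(\phi_1)\big]^{2/3}-1 .$$

After the first e-fold this gives $h\phi\ge\frac32(e^2-1)>8$. We consider only these later times.

The condition $V'(0)=0$ says that $\sum_i\omega_iv_i^+=\sum_l\omega_lv_l^-\equiv M$. Therefore

$$V'=\sum_{i,l}\frac{\omega_iv_i^+\,\omega_lv_l^-}{M}\,W_{il},\qquad W_{il}=e^{\omega_i\phi}\big(1-e^{-(\omega_i+\omega_l)\phi}\big).$$

The last factor is increasing, concave and zero at $\phi=0$. This gives

$$\omega_iW_{il}\le W_{il}'\le\Big(\omega_i+\frac1\phi\Big)W_{il},\qquad W_{il}\le\Big(\omega_i+\frac2\phi\Big)\int_0^\phi W_{il}.\tag{25}$$

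The final inequality follows from the preceding one on multiplying by $\phi$ and integrating by parts.

Summing Eq. (25) shows that $\frac53h\le V''/V'\le\omega_K+h/8$, so $h<\omega_K$. Suppose now that $\omega_{n-1}<h\le\omega_n$. The terms with $i<n$ contribute at most $(\omega_{n-1}+h/4)V$ to $V'$. Each other term contributes to $V''$ at least $\omega_n$ times its contribution to $V'$. Hence

$$\frac{V''}V\ge\omega_n\Big(\frac34h-\omega_{n-1}\Big).$$

Acceleration implies both $h'\ge\frac23h^2$ and $h'\ge\frac25V''/V$. In particular $h$ increases, and $h'\ge\omega_nh/5$ whenever $h\ge4\omega_{n-1}$.

We use $\mathrm d\log V=h\,\mathrm dh/h'$. Each of the ranges $[\omega_{n-1},4\omega_{n-1}]$ and $[\omega_n/4,\omega_n]$ adds at most $\frac32\log4$ to $\log V$. Any range between them adds at most $\frac54$. The total is less than $6$, which is two e-folds. There are $K$ values of $n$, so $N\le2K+1$.

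**Lower bound in Eq. (19).** For $K=1$, take $V=\cosh\omega\phi+\cos\theta$. At $\theta=0$ the acceleration is positive until $\cosh\omega\phi=\frac52$, where $V/V_b=\frac74$. Small $\theta>0$ approaches this value.

Now let $V$ be even, with $\mathfrak a>0$ on $[0,\phi_2]$. Add a new mode with $\theta=\pi/2$ and volume

$$v=\kappa\,V(\phi_2)\,\frac{\cosh\omega\phi}{\cosh\omega\phi_2},\qquad0<\kappa<\tfrac32 .$$

Convexity of $\log\cosh$ gives $v\le\kappa V$ on $[0,\phi_2]$ as soon as $\phi_2^{-1}\log\cosh\omega\phi_2\ge\max h$. Using $v''=\omega^2v$ and $0\le v'\le\omega v$, we see that the new mode raises $VV''-\frac53V'^2$ by at least

$$\omega^2vV\Big(1-\frac{2\kappa}3-\frac{10h}{3\omega}\Big).$$

This is positive for large $\omega$, and such frequencies are available in the model (5). Since $v(0)\to0$ as $\omega\to\infty$, the ratio $V(\phi_2)/V_b$ is multiplied by a factor tending to $1+\kappa$. This factor can be taken arbitrarily close to $\frac52$, and induction completes the proof.

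### D. Simplicial interactions

In a single-spin condensate, expansion means that $|\sigma_j|$ grows without bound, so interactions eventually dominate. Our solutions behave differently, because their volume grows by moving to higher spins.

**Result 4.** *Take either solution (12) or (13), with $\Lambda>0$, and fix a time $\phi_0$ before the bounce. Its total number of quanta is bounded on $[\phi_0,\phi_\infty)$. Evolve the same data at $\phi_0$ with the interacting equation (2), and assume that $\lambda\equiv\sup_j|\lambda_j|/m_j^2$ is sufficiently small. Then the solution exists on $[\phi_0,\phi_\infty)$ and has a single bounce. From any fixed time after the free bounce onwards, $V$, $H$ and $3-w$ differ from their free values by relative amounts $O(\lambda)$, uniformly in time.*

The constants and the smallness threshold depend on the free solution and on the chosen times.

Let $H_\Lambda=\sqrt{\Lambda/3}$. Using $H_X\ge H_\Lambda$ in the integral of Eq. (16) gives $X\le\pi_\phi/(3H_\Lambda s)$. With Eq. (15), the weights $\nu_{d_j}=v_j^+e^{\omega_j\phi_\infty}$ therefore satisfy $\sum_d\nu_de^{-dks}=O(1/s)$. Setting $s=1/(kL)$, we find

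$$\sum_{d\le L}\nu_d=O(L).\tag{26}$$

Summation over dyadic blocks shows that $\sum_d\nu_dd^{-p}$ converges for every $p>1$. Put $\alpha_j^2=\nu_{d_j}/V_j$. Since $V_j\sim j^{3/2}$, we obtain

$$\sum_j\alpha_j^2<\infty,\qquad\alpha_j^2=O(j^{-1/2}),\qquad\sum_jm_j\alpha_j^5=O\Big(\sum_d\nu_dd^{-5/4}\Big)<\infty.\tag{27}$$

The first relation bounds the number of quanta.

All occupied modes but one are purely growing, with free solution $\sigma_j^0=\alpha_je^{-m_js}$. For these modes, Eq. (2) is equivalent to

$$\sigma_j(\phi)=\sigma_j^0(\phi)-\frac{\lambda_j}{m_j}\int_{\phi_0}^\phi\sinh\big(m_j(\phi-u)\big)\,\bar\sigma_j(u)^4\,\mathrm du .$$

As long as $|\sigma_j|\le2\sigma_j^0$, this equation and its derivative give

$$|\sigma_j-\sigma_j^0|\le\tfrac{16}{15}\lambda\alpha_j^3\,\sigma_j^0,\qquad|\sigma_j'-\sigma_j^{0\,\prime}|\le\tfrac{64}{15}\lambda\alpha_j^3\,m_j\sigma_j^0.\tag{28}$$

If $\lambda\sup_j\alpha_j^3<\frac{15}{16}$, the first estimate prevents $|\sigma_j|$ from reaching $2\sigma_j^0$. Equation (28) then holds up to $\phi_\infty$, and Eq. (2) gives the corresponding estimate for $\sigma_j''$.

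Thus $|\sigma_j|^2$ and its first two derivatives have relative errors $O(\lambda)$, uniformly in $j$ and $\phi$. The free contributions of these modes to $V$, $V'$ and $V''$ are all positive, so the same holds for their sums.

The remaining mode solves an ordinary differential equation on the compact interval $[\phi_0,\phi_\infty]$. By smooth dependence on parameters, it changes by $O(\lambda)$ together with its first two derivatives.

The free $V$ and $V''$ are bounded below by positive constants, and so is $V'$ from any fixed time after the bounce. This gives relative errors $O(\lambda)$ for all three. It also shows that $V$ remains convex and that $V'$ still changes sign.

Finally, the interaction breaks the conservation of $Q_j$, but $|Q_j'|\le|\lambda_j||\sigma_j|^5$. Each purely growing mode therefore changes $\pi_\phi$ by at most $\frac{32}5\lambda m_j\alpha_j^5$, which is summable by Eq. (27). The remaining mode changes it by $O(\lambda)$. The claims for $H$ and $w$ now follow from Eq. (4).

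## V. Discussion and outlook

We have shown that interactions are not needed for a GFT condensate to follow the standard expansion history. The reason is a positivity property of GR. In clock time, the volume of a universe filled with the fluids of Eq. (7) is a sum of exponentials with non-negative weights and equally spaced exponents. The Laplacian on $\mathrm{SU}(2)^4$ supplies precisely this spectrum.

To place this in context, the interacting models of Refs. [5,7–11] tie the effective fluids to couplings, which gives them predictive power that our construction lacks. In return, we obtain radiation, we control the eras in which the fluids dominate, and we can follow the solution with a quintic interaction for infinite proper time. Our states are specially chosen, so they do not conflict with the observation of Ref. [7] that generic data accelerate only briefly.

The price is high spin. In Eq. (11), the volume-weighted mean of $d_j$ is $3\sqrt{\rho/\rho_\phi}$, which is very large in a realistic history. Result 3 shows that a large frequency range cannot be avoided: sixty e-folds in any free condensate require $R>e^{119}$. For a model in which the occupied frequencies span a moderate range, this is a no-go statement valid for every state. The upper bounds use only the frequencies, so they also apply when these are labelled by data other than spin. It would be interesting to realize the spectrum (6) in that way while keeping the quanta small.

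Three further limitations should be kept in mind. First, the exact identity (11) uses the particular mass term in Eq. (5), and we have taken the second-order kinetic operator to be valid at all spins. Second, we have worked at mean-field level and make no claim that quantum fluctuations stay small as $\phi\to\phi_\infty$. Recent work on multi-mode squeezed states [14] and collective excitations [15] provides tools for that question. Third, our fluids are defined by their effect on the background. Whether they cluster and propagate like actual dust and radiation can only be decided by extending these solutions to inhomogeneous perturbations.

## References

[1] S. Gielen, D. Oriti and L. Sindoni, *Homogeneous cosmologies as group field theory condensates*, JHEP 06 (2014) 013, arXiv:1311.1238.

[2] A. G. A. Pithis and M. Sakellariadou, *Group field theory condensate cosmology: An appetizer*, Universe 5, 147 (2019), arXiv:1904.00598.

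[3] D. Oriti, L. Sindoni and E. Wilson-Ewing, Class. Quantum Grav. 33, 224001 (2016), arXiv:1602.05881; Class. Quantum Grav. 34, 04LT01 (2017), arXiv:1602.08271.

[4] M. de Cesare and M. Sakellariadou, *Accelerated expansion of the Universe without an inflaton and resolution of the initial singularity from Group Field Theory condensates*, arXiv:1603.01764.

[5] M. de Cesare, A. G. A. Pithis and M. Sakellariadou, *Cosmological implications of interacting Group Field Theory models: cyclic Universe and accelerated expansion*, Phys. Rev. D 94, 064051 (2016), arXiv:1606.00352.

[6] M. Assanioussi and I. Kotecha, *Thermal quantum gravity condensates in group field theory cosmology*, arXiv:2003.01097.

[7] D. Oriti and X. Pang, *Phantom-like dark energy from quantum gravity*, JCAP 12 (2021) 040, arXiv:2105.03751.

[8] X. Pang and D. Oriti, Class. Quantum Grav. 42, 155003 (2025), arXiv:2502.12419.

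[9] L. Marchetti, T. R. Ladstätter and D. Oriti, *Cosmic acceleration from quantum gravity: Emergent inflation and dynamical dark energy*, arXiv:2512.11712.

[10] D. Granata and D. Oriti, *Dynamical dark energy from quantum gravity condensates*, arXiv:2609.34917.

[11] A. Calcinari, F. Greco, D. Oriti and P. Pellecchia, *Emergent dark sector in group field theory cosmology*, arXiv:2609.04328.

[12] S. Gielen, *Emergence of a low spin phase in group field theory condensates*, Class. Quantum Grav. 33, 224002 (2016), arXiv:1604.06023.

[13] P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Theorem IV.6.

[14] B. Baytaş, *Semiclassical multi-mode squeezed states in harmonic cosmology*, arXiv:2610.03177.

[15] A. Calcinari, A. Delhom and D. Oriti, *Collective excitations in quantum gravity condensates*, arXiv:2605.18977.
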